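\documentclass[12pt]{article}

\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lnorm}[1]{\lVert#1\rVert_{\mathrm L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Alg}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\zero}{\mathbf 0}

\title{With $k$ fewer qubits, a quantum computation\\ is only polynomially longer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $k$, a quantum computer with $n$ qubits can
sample the output of an arbitrary unitary circuit on $n+k$ qubits, in time
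polynomial in the size of the circuit and in the inverse of the error. If
each qubit meets at most $d$ two-qubit gates, the overhead at constant error
is $(d+2)^{O(k)}$, where circuit cutting gives $2^{O(kd)}$.
\end{abstract}

\section{Introduction}

Let $U$ be a quantum circuit with $T$ gates on $n+k$ qubits, and suppose that
the only quantum computer available has $n$ qubits. A classical computer may
prepare circuits for this small device, run them, and process the outcomes.
It can always ignore the device and simulate $U$ by itself, in time about
$2^{n+k}T$. When $k$ is small, however, one would like to pay only for the
$k$ qubits that are missing.

Bravyi, Smith and Smolin~\cite{bss} posed this problem of adding
\emph{virtual qubits}, and solved it for sparse circuits. If every qubit takes
part in at most $d$ two-qubit gates and $n>kd$, their simulation has overhead
$2^{O(kd)}$. The methods that followed, known as \emph{circuit
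cutting}~\cite{phow,mf,ps,hl}, replace each gate or wire that joins two parts
of a circuit by a linear combination of operations on the separate parts. In
the worst case their cost is exponential in the number of replacements. For a
general circuit this is exponential in $T$, already when $k=1$.

Within that approach the exponential appears to be unavoidable. Jing, Zhu and
Wang~\cite{jzw} bound the sampling overhead from below in terms of
entanglement cost. Marshall, Tura and Dunjko~\cite{mtd} show that an efficient
\emph{locally acting} scheme for splitting off a single qubit would imply
$\mathbf{BPP}=\mathbf{BQP}$. These results leave open whether some other kind
of simulation can save even one qubit of an arbitrary circuit at polynomial
cost.

We answer this question affirmatively, for any fixed number of qubits. At
constant error, our overhead is $(d+2)^{O(k)}$, with no restriction on $d$. In
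particular it is $T^{O(k)}$ for every circuit. We know of no earlier
polynomial bound for general circuits, even for $k=1$. The simulation
rewrites the circuit as a whole and runs its pieces many times, forwards and
backwards, so the negative results above do not apply to it.

Section~\ref{sec:framework} states the theorem and derives it from two
reductions. The first, in Section~\ref{sec:first}, removes $k+2$ qubits and
turns the circuit into algebraic formulas. The second, in
Section~\ref{sec:second}, evaluates such formulas with the help of two qubits.
Some routine estimates are proved in the Appendix.

\paragraph{Related work.}
The first reduction is Savitch's recursion~\cite{sa}, which Aaronson and
Chen~\cite{ac} used to simulate quantum circuits classically. We apply it to
the missing qubits only. The second reduction is a unitary counterpart of the
theorems of Barrington~\cite{ba} and of Ben-Or and Cleve~\cite{bc}, who
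evaluate formulas in constant width by means of commutators.

The encoding of a matrix that we use is that of Lloyd et al.~\cite{ll}. Kang
and Su~\cite{ks} add and multiply matrices in this encoding with a constant
number of extra qubits, using product formulas for sums and
commutators~\cite{tr,cw}. Our treatment of a single operation follows the same
plan. Vasconcelos and Gily\'en~\cite{vg} study the related task of reducing
the ancillas of a block encoding, and Fourier series are used to obtain
functions of a Hamiltonian from its evolution in~\cite{aggw}.

The difficulty here is to nest logarithmically many operations, at a constant
factor per level and with the same two qubits throughout. We do it by writing
each operation as a product of smaller and smaller corrections, as in the
Solovay--Kitaev theorem~\cite{dn}, and giving the smaller corrections less
accurate inputs. This way of distributing accuracy is familiar from sparse
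grids~\cite{sm} and multilevel Monte Carlo~\cite{gi}.

\section{The setting}
\label{sec:framework}

We write $\lg$ for the logarithm to base $2$, and $\norm{\cdot}$ for the
Euclidean norm of a vector and the operator norm of a matrix. A
\emph{contraction} is an operator of norm at most $1$. All Hilbert spaces have
finite dimension. The constants in $O(\cdot)$ are absolute; in particular,
they never depend on a dimension.

\subsection{Circuits and small computers}

A \emph{gate} is a unitary operator on any one or two qubits. A
\emph{circuit} is a sequence of gates, and its \emph{size} is their number. We
use the same name for a circuit and for the operator it computes. Its
\emph{output distribution} is obtained by applying it to the all-zero state
$\ket\zero$ and measuring all qubits in the standard basis. We need one fact
about gates~\cite{bar}: every unitary operator on at most four qubits is a
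product of $O(1)$ gates on those same qubits.

An \emph{$n$-qubit hybrid algorithm} is a classical randomized algorithm that
can make \emph{calls}. In a call it writes down a circuit on $n$ qubits and
receives one sample from its output distribution. No quantum state survives
from one call to the next.

As usual, we assume that the entries of the given gates can be computed to $b$
bits in time polynomial in $b$. Each gate that we construct comes from at most
one of the given gates, or from a product of given one-qubit gates, by a
computation with explicit matrices of bounded dimension. We describe these
gates exactly. Rounding each gate of a circuit of size $s$ to within $\eta/s$
changes the circuit by at most $\eta$ in norm, and our error estimate leaves
room for this.

\subsection{Saving qubits}

\begin{theorem}\label{thm:main}
Let $n\geq2$, $k\geq1$ and $0<\varepsilon\leq\frac12$. Let $U$ be a circuit of
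size $T\geq1$ on $n+k$ qubits, some $k+2$ of which take part in at most $d$
two-qubit gates each. Given $U$, $k$ and $\varepsilon$, an $n$-qubit hybrid
algorithm can sample a distribution within total variation distance
$\varepsilon$ of the output distribution of $U$. It makes at most $S$ calls,
each to a circuit of size at most $ST$, where
\[
S=(d+2)^{O(k)}\,\varepsilon^{-O(1)} .
\]
Its classical running time is polynomial in $S$, $T$ and $n$.
\end{theorem}

The hypothesis always holds with $d=T$, and also with $d$ equal to the depth
of $U$. So for fixed $k$ the simulation takes polynomial time on all circuits.

From now on we put $\kappa=k+2$. The $\kappa$ qubits named in the theorem are
called \emph{virtual}, and the other $n-2$ are called \emph{real}. Let $\HH$
be the state space of the real qubits. An operator $P$ on all $n+k$ qubits has
the \emph{blocks}
\[
P_{yx}=(\bra y\otimes1)\,P\,(\ket x\otimes1),
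\qquad x,y\in\{0,1\}^\kappa ,
\]
which are operators on $\HH$. The small computer will hold the real qubits and
two \emph{helper} qubits. We name the four standard basis states of the
helpers $\ket1,\dots,\ket4$ and put $e_{ab}=\ket a\bra b$.

\subsection{Formulas and encodings}

The blocks of a unitary operator are contractions, but they are seldom
unitary. To compute with them we use the following representation.

\begin{definition}
For an operator $R$ on $\HH$ and distinct $a,b\in\{1,\dots,4\}$, let
\[
A_{ab}(R)=e_{ab}\otimes R-e_{ba}\otimes R^\dagger .
\]
The \emph{encoding} of $R$ is the operator
$E(R)=\exp\bigl(\tfrac12A_{12}(R)\bigr)$ on $\CC^4\otimes\HH$.
\end{definition}

The operator $A_{ab}(R)$ is anti-Hermitian and has norm $\norm R$. Hence
$E(R)$ is unitary.

\begin{definition}
A \emph{formula} is an ordered binary tree whose leaves are labelled by
operators on $\HH$ and whose inner nodes are labelled by $+$ or $\times$. The
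\emph{value} of a leaf is its label, and the value of an inner node is the sum
or product of the values of its two children. The formula is
\emph{contractive} if the value of every node is a contraction. Its
\emph{depth} is the largest number of edges on a path from the root to a leaf.
\end{definition}

A \emph{word} in the variables $X_1,\dots,X_r$ is a formal product of
\emph{letters}, and its \emph{length} is their number. A letter is some $X_i$,
some $X_i^\dagger$, or a \emph{constant} $V\otimes1$ with $V$ unitary on
$\CC^4$. We always substitute unitary operators on $\CC^4\otimes\HH$ for the
variables, so the value of a word is unitary. The adjoint of a word is a word
of the same length. Note that a constant is a single gate on the helpers.

\subsection{Plan of the proof}

The two reductions lead from circuits to formulas, and from formulas to words.

\begin{lemma}\label{lem:first}
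Every block of $U$ is the value of a contractive formula of depth
$O(\kappa\lg(d+2))$ in which, for every leaf $R$, the operator $E(R)$ has an
$n$-qubit circuit of size $O(T)$.
\end{lemma}

\begin{lemma}\label{lem:second}
Suppose that a contractive formula of depth $h$ has leaves $R_1,\dots,R_r$ and
value $R$. For every $0<\gamma<1$ there is a word $W$ of length
$2^{O(h+1)}\gamma^{-9}$ such that
\[
\bigl\lVert W\bigl(E(R_1),\dots,E(R_r)\bigr)-E(R)\bigr\rVert\leq\gamma .
\]
\end{lemma}

Both proofs are explicit recursions. They can be carried out in time
polynomial in the length of their input and the stated bound on the size of
their output.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=2^\kappa$ and $\delta=\varepsilon/(8\sqrt K)$. For
$y\in\{0,1\}^\kappa$, take the formula for $U_{y\zero}$ from
Lemma~\ref{lem:first} and multiply it by a new leaf $\delta\cdot1$, whose
encoding is a constant. Apply Lemma~\ref{lem:second} with
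$\gamma=\delta^2/2$, and replace each letter by its circuit. This gives an
$n$-qubit circuit $Q_y$ of size $(d+2)^{O(k)}\varepsilon^{-O(1)}T$. Allowing
$\delta^2/4$ for rounding, we have
\[
\norm{Q_y-E(\delta U_{y\zero})}\leq\tfrac34\delta^2 .
\]

A \emph{trial} picks $y$ uniformly at random, applies $Q_y$ to
$\ket2\otimes\ket\zero$, and measures all qubits. It \emph{succeeds} if the
helpers are found in state $\ket1$. Its result is then $(y,z)$, where $z$ is
the outcome on the real qubits. The algorithm runs up to
$\lceil16K\delta^{-2}\ln(2/\varepsilon)\rceil$ independent trials and outputs
the result of the first successful one. If none succeeds, it outputs an
arbitrary string. The bounds on the cost are immediate.

For correctness, let
$\varphi_y=(\bra1\otimes1)\,Q_y\,(\ket2\otimes\ket\zero)$. An anti-Hermitian
$A$ satisfies $\norm{e^A-1-A}\leq\frac12\norm A^2$. Taking
$A=\frac12A_{12}(\delta U_{y\zero})$, we obtain
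\[
\bigl\lVert\varphi_y-\tfrac\delta2\,U_{y\zero}\ket\zero\bigr\rVert
\leq\tfrac34\delta^2+\tfrac18\delta^2\leq\delta^2 .
\]
The output state of $U$ is $\psi=\sum_y\ket y\otimes U_{y\zero}\ket\zero$. So
the vector $\Phi=\frac2\delta\sum_y\ket y\otimes\varphi_y$ satisfies
$\norm{\Phi-\psi}\leq2\delta\sqrt K=\varepsilon/4$. It follows that
$\norm\Phi\geq\frac12$, and that $\Phi/\norm\Phi$ is within $\varepsilon/2$ of
$\psi$.

Conditioned on success, the result of a trial is distributed as a measurement
of $\Phi/\norm\Phi$. By Cauchy--Schwarz, the total variation distance between
the measurements of two unit vectors is at most the distance between the
vectors, which here is at most $\varepsilon/2$. Finally, a trial succeeds with
probability $\delta^2\norm\Phi^2/(4K)\geq\delta^2/(16K)$, so all trials fail
with probability at most $\varepsilon/2$.
\end{proof}

\section{From circuits to formulas}
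\label{sec:first}

Here we prove Lemma~\ref{lem:first}. On each virtual qubit, merge the
one-qubit gates that are not separated by a two-qubit gate on that qubit.
Every virtual qubit then meets at most $2d+1$ gates. Hence $U$ is a product of
at most $2\kappa(2d+1)+1$ \emph{factors}, each of which is either a single gate
that touches a virtual qubit, or a circuit on the real qubits alone. Add
identity factors until the number of factors is a power of two, say
\[
2^L\leq8\kappa(d+1).
\]
For $0\leq r\leq L$, cut this sequence into consecutive groups of $2^r$
factors, and call the product of a group a \emph{segment of level $r$}. We
build a formula for every block of every segment, by induction on $r$.

\paragraph{The leaves.}
A block $R$ of a factor is a contraction, and we make it a leaf. If the factor
is a gate that touches a virtual qubit, then $R$ acts on at most one real
qubit. So $E(R)$ acts on at most three qubits and has a circuit of size
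$O(1)$.

If the factor is a circuit $V$ on the real qubits, then $R=0$ or $R=V$. In the
first case $E(R)=1$. In the second case,
\[
E(V)=C_V\,E(1)\,C_V^\dagger,
\qquad\text{where}\quad
C_V=e_{11}\otimes V+(1-e_{11})\otimes1 .
\]
Here $E(1)$ is a constant, and $C_V$ is the product of the operators $C_g$
over the gates $g$ of $V$. Each $C_g$ acts on at most four qubits, so $E(V)$
has a circuit of size $O(T)$.

\paragraph{The inner nodes.}
A segment of level $r\geq1$ is a product $P=P'P''$ of two segments of level
$r-1$. Each factor touches at most two virtual qubits. So the set $J$ of
virtual qubits touched by $P''$ has at most $\min(\kappa,2^r)$ elements. The
block $P''_{mx}$ vanishes unless $m$ agrees with $x$ outside $J$. Therefore
\[
P_{yx}=\sum_mP'_{ym}\,P''_{mx},
\]
where $m$ ranges over the $2^{|J|}$ strings that agree with $x$ outside $J$.
Arrange this sum as a balanced binary tree, and substitute the formulas of
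level $r-1$. The depth grows by at most $1+|J|$.

The value of each new node is the sum of the terms with $m$ in some set $M$;
for a product node, $M$ is a singleton. This value equals
\[
(\bra y\otimes1)\;P'\,
\Bigl(\sum_{m\in M}\ket m\bra m\otimes1\Bigr)\,
P''\;(\ket x\otimes1).
\]
Each of these five operators has norm at most $1$. So the formula is
contractive.

\paragraph{The depth.}
The only segment of level $L$ is $U$, and the formulas for its blocks have
depth at most $2\sum_{r=1}^L\min(\kappa,2^r)$. The terms with $2^r\leq\kappa$
add up to at most $2\kappa$. There are at most $1+\lg(8(d+1))$ other terms,
each equal to $\kappa$. The depth is therefore $O(\kappa\lg(d+2))$, and
Lemma~\ref{lem:first} is proved.

\section{From formulas to words}
\label{sec:second}

Here we prove Lemma~\ref{lem:second}. We first recover the operators
$A_{ab}(R)$ from $E(R)$. We then use them to build words for one addition and
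one multiplication, split these words into corrections, and assemble the
corrections along the formula.

It will matter how a word reacts to errors in its inputs, so we work with a
norm that records this. Give the set of pairs $(X,Y)$ of unitary operators on
$\CC^4\otimes\HH$ the distance $\max(\norm{X-X'},\norm{Y-Y'})$. Let $\Alg$ be
the set of Lipschitz functions $F$ from these pairs to operators on
$\CC^4\otimes\HH$, and put
\[
\lnorm F=\sup_{X,Y}\norm{F(X,Y)}+\Lip(F),
\]
where $\Lip(F)$ is the least Lipschitz constant of $F$. With pointwise
operations, $\Alg$ is a Banach algebra: it is complete, $\lnorm1=1$, and
$\lnorm{FG}\leq\lnorm F\lnorm G$. Moreover $\lnorm{F^\dagger}=\lnorm F$. Every
word in $X,Y$ defines an element of $\Alg$. \emph{In equations between elements
of $\Alg$, the symbol $O(\cdot)$ refers to $\lnorm\cdot$.}

\paragraph{The decoder.}
For integers $t\neq0$ let
\[
\beta_t=\frac{4\sin(t\pi/2)\sin(t/2)}{\pi t^3}.
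\]
The Appendix verifies that
\begin{equation}\label{eq:fourier}
\sum_{t\neq0}\beta_te^{it\theta}=i\theta
\qquad\text{for all }\theta\in[-1,1].
\end{equation}
Let $Z=i(e_{11}-e_{22})\otimes1$. Given distinct $a,b$, fix a constant $V$
that maps the helper state $\ket1$ to $i\ket a$ and the helper state $\ket2$
to $\ket b$. Define
\[
B_t(X)=VX^tZX^{-t}V^\dagger,
\qquad
\Lambda_{ab}(X)=\sum_{t\neq0}\beta_tB_t(X).
\]
Since $\lnorm{B_t}\leq1+2|t|$ and $\beta_t=O(|t|^{-3})$, we have
\begin{equation}\label{eq:tails}
\sum_{t\neq0}|\beta_t|\,\lnorm{B_t}=O(1),
\qquad
\sum_{|t|>m}|\beta_t|\,\lnorm{B_t}=O(1/m)\quad(m\geq1).
\end{equation}
In particular $\Lambda_{ab}\in\Alg$ and $\lnorm{\Lambda_{ab}}=O(1)$.

\begin{lemma}\label{lem:decode}
If $R$ is a contraction, then $\Lambda_{ab}(E(R))=A_{ab}(R)$.
\end{lemma}

\begin{proof}
Put $A=A_{12}(R)$. Direct multiplication gives
\[
AZ=-i\,(e_{12}\otimes R+e_{21}\otimes R^\dagger)=-ZA .
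\]
So for $X=E(R)=e^{A/2}$ we have $X^tZX^{-t}=e^{tA}Z$. The operator $A$ is
anti-Hermitian of norm at most $1$, so~\eqref{eq:fourier} and the spectral
theorem give $\sum_t\beta_te^{tA}=A$. Hence
$\Lambda_{ab}(X)=V(AZ)V^\dagger$. Conjugation by $V$ takes $e_{12}$ to
$ie_{ab}$ and $e_{21}$ to $-ie_{ba}$, and so it takes $AZ$ to $A_{ab}(R)$.
\end{proof}

The function $\Lambda_{ab}$ is not a word, but we can take a short step in its
direction. For real $s$, the function
\[
\exp\bigl(sB_t(X)\bigr)=VX^te^{sZ}X^{-t}V^\dagger
\]
is a word of length $2|t|+3$. So for $c\in\{\frac12,1\}$ and an integer
$m\geq1$, the product
\[
P_m=\prod_{0<|t|\leq m}\exp\Bigl(\frac{c\beta_t}m\,B_t\Bigr),
\]
taken in order of increasing $t$, is a word of length at most $10m^2$. We call
it the \emph{$m$-th step for $c\Lambda_{ab}$}. By~\eqref{eq:tails} and
estimate~\eqref{eq:A1} of the Appendix,
\begin{equation}\label{eq:step}
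P_m=1+\frac{c\Lambda_{ab}}m+O(m^{-2}).
\end{equation}

\paragraph{The two operations.}
Steps are combined by the usual product formulas. What we need beyond the
usual statement is that they converge in $\Alg$.

\begin{lemma}\label{lem:gadget}
For each operation $\circ\in\{+,\times\}$ there are a function $G\in\Alg$ and
words $G_1,G_2,\dots$ in $X,Y$ such that:
\begin{enumerate}
\item[(i)] $G(E(R),E(R'))=E(R\circ R')$ for all contractions $R,R'$;
\item[(ii)] $\lnorm G=O(1)$ and $\lnorm{G_m-G}=O(1/m)$;
\item[(iii)] $G_m$ has length at most $40m^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For addition, let $p=\frac12\Lambda_{12}(X)$ and $q=\frac12\Lambda_{12}(Y)$,
and let $P,Q$ be the $m$-th steps for $p,q$. Put
\[
G=\exp(p+q),\qquad G_m=(PQ)^m .
\]
Then (i) follows from Lemma~\ref{lem:decode}, since $A_{12}$ is additive.
By~\eqref{eq:step} we have $PQ=1+(p+q)/m+O(m^{-2})$. So (ii) follows from
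estimate~\eqref{eq:A2} of the Appendix, with $N=m$.

For multiplication, let $p=\Lambda_{13}(X)$ and $q=\frac12\Lambda_{32}(Y)$,
and again let $P,Q$ be their $m$-th steps. Put
\[
G=\exp(pq-qp),\qquad G_m=(PQP^\dagger Q^\dagger)^{m^2}.
\]
Now (i) follows from Lemma~\ref{lem:decode} and the identity
\[
A_{13}(R)A_{32}(R')-A_{32}(R')A_{13}(R)
=e_{12}\otimes RR'-e_{21}\otimes(RR')^\dagger=A_{12}(RR').
\]
Since $P$ and $Q$ take unitary values,
\[
PQP^\dagger Q^\dagger-1
=\bigl((P-1)(Q-1)-(Q-1)(P-1)\bigr)\,P^\dagger Q^\dagger .
\]
By~\eqref{eq:step}, the first factor on the right is
$(pq-qp)/m^2+O(m^{-3})$, and $P^\dagger Q^\dagger=1+O(1/m)$. Thus
\[
PQP^\dagger Q^\dagger=1+\frac{pq-qp}{m^2}+O(m^{-3}),
\]
and (ii) follows from~\eqref{eq:A2}, with $N=m^2$.

In both cases $G$ is the exponential of an element of norm $O(1)$, and (iii)
holds because a step has length at most $10m^2$.
\end{proof}

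\paragraph{The corrections.}
We could now put one word $G_m$ at every node of the formula. But an error may
grow by a constant factor at each level, so this calls for $m=2^{\Theta(h)}$
and gives length $2^{\Theta(h^2)}$. To do better we split $G_m$. For either
operation, define the words
\[
D_0=G_1,\qquad D_i=G_{4^i}\,G_{4^{i-1}}^\dagger\quad(i\geq1).
\]
The length of $D_i$ is at most $80\cdot256^i$. As functions of $(X,Y)$, these
words satisfy
\begin{equation}\label{eq:telescope}
D_jD_{j-1}\cdots D_0=G_{4^j}.
\end{equation}
For $i\geq1$ we have $D_i-1=(G_{4^i}-G_{4^{i-1}})\,G_{4^{i-1}}^\dagger$, which
is $O(4^{-i})$ by Lemma~\ref{lem:gadget}(ii). Also
$\Lip(D_i)\leq\lnorm{D_i-1}$, and $\lnorm{D_0}=O(1)$. So there is an absolute
constant $C\geq1$ such that, for both operations and all $i\geq0$,
\begin{equation}\label{eq:lip}
\Lip(D_i)\leq C\,4^{-i}
\qquad\text{and}\qquad
\lnorm{G_{4^i}-G}\leq C\,4^{-i}.
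\end{equation}
The long corrections are therefore insensitive to their inputs, and can be
given cheap ones.

\paragraph{The final word.}
For every node $v$ of the formula and every $j\geq0$ we define a word
$W_{v,j}$. If $v$ is a leaf, $W_{v,j}$ is the variable of that leaf. If $v$
has left child $u$ and right child $w$, then
\begin{equation}\label{eq:word}
W_{v,j}=D_j(W_{u,0},W_{w,0})\;D_{j-1}(W_{u,1},W_{w,1})\;\cdots\;
D_0(W_{u,j},W_{w,j}),
\end{equation}
where the $D_i$ are the corrections for the operation at $v$. Let $R_v$ be the
value of $v$, and let $\overline W_{v,j}$ be the value of $W_{v,j}$ when each
variable is replaced by the encoding of its leaf.

\begin{lemma}\label{lem:induction}
If the subformula at $v$ has depth at most $h$, then for all $j\geq0$ the word
$W_{v,j}$ has length at most $160^h\,512^j$, and
\[
\norm{\overline W_{v,j}-E(R_v)}\leq(3C)^h\,2^{-j}.
\]
\end{lemma}

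\begin{proof}
We use induction on $h$. At a leaf the length is $1$ and the error is $0$. At
an inner node, the length of~\eqref{eq:word} is at most
\[
\sum_{i=0}^j80\cdot256^i\cdot160^{h-1}\,512^{j-i}\leq160^h\,512^j .
\]

For the error, replace the two inputs of each $D_i$ in~\eqref{eq:word} by
$E(R_u)$ and $E(R_w)$. The old and the new inputs are unitary. So,
by~\eqref{eq:lip} and the induction hypothesis, the value of $D_i$ changes by
at most $C\,4^{-i}\,(3C)^{h-1}\,2^{i-j}$. All factors are unitary, so their
product changes by at most the sum of these bounds, which is at most
\[
2C\,(3C)^{h-1}\,2^{-j}.
\]
After the replacement all corrections have the same inputs.
By~\eqref{eq:telescope}, their product is $G_{4^j}(E(R_u),E(R_w))$. Both $R_u$
and $R_w$ are contractions, so Lemma~\ref{lem:gadget}(i) and~\eqref{eq:lip}
show that this product is within $C\,4^{-j}\leq C\,(3C)^{h-1}\,2^{-j}$ of
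$E(R_v)$. Adding the two bounds completes the induction.
\end{proof}

Take $v$ to be the root and $j=\lceil h\lg(3C)+\lg(1/\gamma)\rceil$. The error
is then at most $\gamma$, and the length is at most
$512\cdot160^h\,(3C)^{9h}\,\gamma^{-9}$. This proves Lemma~\ref{lem:second},
and with it Theorem~\ref{thm:main}.

\section{Conclusion}

Any fixed number of qubits can be removed from a unitary quantum computation
at polynomial cost, however often they interact with the others. The exponents
in our bounds are large, and the simulating circuits are much longer than the
original one, so the construction does not replace circuit cutting on noisy
devices. We do not know whether the overhead can be lowered to $2^{O(k)}$
times a fixed polynomial in $T$, or whether the theorem extends to circuits
that measure and reset their qubits along the way.

\appendix
\section*{Appendix}

\paragraph{The Fourier series.}
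Let $\tau$ be the odd $2\pi$-periodic function that equals $\theta$ on
$[0,\frac\pi2]$ and $\pi-\theta$ on $[\frac\pi2,\pi]$. Its Fourier series
\[
\tau(\theta)=\frac4\pi\sum_{t\geq1}\frac{\sin(t\pi/2)}{t^2}\,\sin t\theta
\]
converges uniformly. Let $|\theta|\leq1$, and average both sides over
$[\theta-\frac12,\theta+\frac12]$. This interval lies in
$[-\frac\pi2,\frac\pi2]$, so the average of the left side is $\theta$. On the
right, averaging multiplies $\sin t\theta$ by $2\sin(t/2)/t$. Hence
$\theta=\sum_{t\geq1}2\beta_t\sin t\theta$. Since $\beta_{-t}=-\beta_t$, this
is~\eqref{eq:fourier}.

\paragraph{Products of exponentials.}
Let $x_1,\dots,x_\ell\in\Alg$ and $s=\sum_i\lnorm{x_i}$. Then
\begin{equation}\label{eq:A1}
\Bigl\lVert e^{x_1}\cdots e^{x_\ell}-1-\sum_ix_i\Bigr\rVert_{\mathrm L}
\leq e^s-1-s\leq s^2e^s .
\end{equation}
Indeed, after expanding the exponentials, only the monomials of degree at
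least two remain on the left. Bounding each monomial by the product of the
norms of its factors gives $e^s-1-s$.

\paragraph{Powers.}
Let $1\leq m\leq N$ be integers and let $c\geq0$. Suppose that $x,u\in\Alg$
satisfy $\lnorm x\leq c$ and $\lnorm{u-1-x/N}\leq c/(Nm)$. Then
\begin{equation}\label{eq:A2}
\lnorm{u^N-e^x}\leq\frac{e^{2c}\,(c+c^2e^c)}m .
\end{equation}
To see this, put $v=e^{x/N}$. By~\eqref{eq:A1},
\[
\lnorm{u-v}\leq\frac c{Nm}+\frac{c^2e^c}{N^2}\leq\frac{c+c^2e^c}{Nm}.
\]
Both $u$ and $v$ have norm at most $e^{2c/N}$. The claim now follows from
\[
u^N-v^N=\sum_{i=0}^{N-1}u^i\,(u-v)\,v^{N-1-i}.
\]

\end{document}
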